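# Sharp limits on the non-local correlations that outlive entanglement: Heisenberg XYZ spins with (x,y) spin-orbit interactions and intrinsic decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of two Heisenberg XYZ spins under Milburn intrinsic decoherence show that local quantum Fisher information (LQFI) and local quantum uncertainty (LQU) can persist after the sudden death of log-negativity. We determine exactly how much can persist. For every Hamiltonian, initial state and time, vanishing log-negativity implies LQU ≤ LQFI ≤ 1/2, and only one state, up to local unitaries, attains 1/2. This proves a conjecture on the LQU of separable two-qubit states that goes back to numerical work of 2014. For XYZ spins with x,y spin-orbit interactions and an inhomogeneous x-field, we find all couplings that drive the spin-up state to this optimum. We also bound both correlations while entanglement is present. In particular, we prove the conjectured sharp bound LQFI ≤ (1+C²)/2 for rank-two states of concurrence C, and extend it to all ranks for small C.

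## I. Introduction

Coupled electron spins are natural qubits, and the Heisenberg XYZ model with Dzyaloshinsky–Moriya (DM) terms describes their exchange and spin-orbit interactions. Decoherence can remove their entanglement in finite time while leaving other non-local correlations (NLCs). Two computable measures of these are the LQU [3] and the LQFI, also called interferometric power [4,5].

Aljuaydi, Almutairi and Mohamed [1] followed LQFI, LQU and log-negativity (LN) in this model under Milburn decoherence [2]. They included both x and y DM couplings, so their states are not of X form. For selected parameters they found that LN dies while LQFI and LQU settle at nonzero values, and that stronger DM couplings reduce this robustness. Their results leave open how large the surviving correlations can be and which couplings are best.

The first question amounts to maximizing these measures over all separable two-qubit states. Girolami et al. [4] exhibited a separable state with LQFI 1/2. Farace et al. [7] proved that the separable maximum of LQU is 2/3 when the second system has dimension at least three. For two qubits they obtained 1/2, but only numerically. Sen, Sarkar and Bhar [8] treated classes of X states and conjectured the value 1/2 in general. To our knowledge, 2/3 has remained the best proved general bound. For entangled states, Bromley et al. [9] proved LQFI ≥ C² and conjectured LQFI ≤ (1+C²)/2 for rank two.

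Here we prove both conjectures, the first in a stronger form, and identify the optimal couplings. The proof uses the subtraction method of Lewenstein and Sanpera [10] and the purification formula for Fisher information [11]. The faces of the separable set that arise, including those generated by trigonometric moment curves, were described by Kye [12]. The main new step is a Fisher-information estimate on those faces (Lemma 3).

Section II gives the model and Sec. III the quantifiers. Section IV contains the results and proofs, and Sec. V concludes.

## II. The Heisenberg spin model

With $\sigma^z|1\rangle=|1\rangle$ and $\sigma^z|0\rangle=-|0\rangle$, the Hamiltonian of Ref. [1] is

$$
H=\sum_{i=x,y,z}J_i\sigma_A^i\sigma_B^i+D_x(\sigma_A^y\sigma_B^z-\sigma_A^z\sigma_B^y)+D_y(\sigma_A^z\sigma_B^x-\sigma_A^x\sigma_B^z)+B_A\sigma_A^x+B_B\sigma_B^x. \tag{1}
$$

Here $B_A=B_m+b_m$ and $B_B=B_m-b_m$, where $B_m$ is the uniform part of the field and $b_m$ its inhomogeneity. The state obeys

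$$
\dot M=-i[H,M]-\tfrac{\gamma}{2}[H,[H,M]],\qquad \gamma>0 .
$$

If $V_k$ are the distinct energies and $E_k$ their spectral projectors, then

$$
M(t)=\sum_{k,l}e^{-i(V_k-V_l)t-\gamma(V_k-V_l)^2t/2}E_kM(0)E_l,\qquad M(\infty)=\sum_kE_kM(0)E_k. \tag{2}
$$

For a pure initial state $\psi$, the nonzero eigenvalues of $M(\infty)$ are the nonzero populations $\|E_k\psi\|^2$. The corresponding eigenvectors are proportional to $E_k\psi$.

Only Theorem 2 uses the specific form (1). The other results hold for every two-qubit Hamiltonian.

## III. Non-local correlation quantifiers

Let $\rho\ge0$ have eigenvalues $\pi_1\ge\dots\ge\pi_4$ and eigenvectors $|\Pi_m\rangle$. For a unit vector $n$, put $\sigma_n=(n\cdot\vec\sigma)\otimes I$ and $\xi_{ml}=\langle\Pi_m|\sigma_n|\Pi_l\rangle$. The matrix $|\xi_{ml}|^2$ is doubly stochastic. Terms with $\pi_m+\pi_l=0$ are omitted below.

We refer both local measures to spin A. Exchanging the labels gives the statements for spin B.

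- **LQFI.** Define the real symmetric $3\times3$ matrix $R(\rho)$ by
$$
R_n(\rho)=n^TR(\rho)n=\sum_{m,l}\frac{2\pi_m\pi_l}{\pi_m+\pi_l}|\xi_{ml}|^2 .
$$
For a state, $F=1-\lambda_{\max}(R)$. We also use $R$ for unnormalized operators. It is continuous and homogeneous of degree one.

- **LQU.** This is $U=1-\max_n\sum_{m,l}\sqrt{\pi_m\pi_l}\,|\xi_{ml}|^2$. The geometric mean dominates the harmonic mean, so $U\le F$.

- **LN.** Let $\Gamma$ denote partial transposition on B, and let $\mu$ be the absolute sum of the negative eigenvalues of $\rho^\Gamma$. Then $N=\log_2(1+2\mu)$ [6]. For two qubits, $N=0$ exactly when $\rho$ is a sum of product projectors with nonnegative weights [13].

The following formula is known [11]. We include its short proof.

**Lemma 1.** Let $\Psi$ be any purification of $\rho\ge0$. Then

$$
\operatorname{Tr}\rho-R_n(\rho)=\min_X\|(\sigma_n-X)\Psi\|^2, \tag{3}
$$

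where $X$ runs over bounded Hermitian operators on the purifying system.

*Proof.* Write $\Psi=\sum_{\pi_m>0}\sqrt{\pi_m}\,|\Pi_m\rangle|e_m\rangle$ and $X_{ml}=\langle e_m|X|e_l\rangle$. Then

$$
2\langle\Psi|\sigma_nX|\Psi\rangle-\|X\Psi\|^2\le\sum_{m,l}\Big[2\sqrt{\pi_m\pi_l}\,|\xi_{ml}||X_{ml}|-\frac{\pi_m+\pi_l}{2}|X_{ml}|^2\Big]\le R_n(\rho).
$$

Equality holds for the operator supported on the span of the $e_m$ with $X_{ml}=2\sqrt{\pi_m\pi_l}\,\bar\xi_{ml}/(\pi_m+\pi_l)$. ∎

Taking direct sums of purifications gives the matrix inequality

$$
R(\rho+\rho')\ge R(\rho)+R(\rho'). \tag{4}
$$

A normalized pure state in which spin A has Bloch vector $r$ has $R=rr^T$.

## IV. Correlations that survive the two-spin dynamics

### A. The exact maximum after sudden death

**Theorem 1.** Every two-qubit state with $N=0$ satisfies

$$
U\le F\le\tfrac12 .
$$

Among these states, $F=1/2$ holds if and only if the state is equivalent under local unitaries to

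$$
\rho_*=\tfrac12\big(|1\rangle\langle1|\otimes|1\rangle\langle1|+|+\rangle\langle+|\otimes|0\rangle\langle0|\big),\qquad |+\rangle=\frac{|1\rangle+|0\rangle}{\sqrt2}.
$$

The same characterization holds for $U=1/2$. In particular, these statements apply to $M(t)$ whenever $N(t)=0$, including $t=\infty$.

The idea is to subtract states of small Fisher information until only two pure states of spin A remain. Lemmas 2 and 3 supply the states to subtract.

**Lemma 2.** For any unit vectors $b\in\mathbb C^2$ and $\kappa\in\mathbb C^4$, each of the states

$$
\frac I4,\qquad \frac I2\otimes|b\rangle\langle b|,\qquad \frac{I-|\kappa\rangle\langle\kappa|}{3},\qquad \frac{(I-|\kappa\rangle\langle\kappa|)^\Gamma}{3}
$$

has $R_n>1/2$ for every $n$.

*Proof.* The first two commute with $\sigma_n$, so $R_n=1$. For any $\rho\ge0$ and real $c$, double stochasticity gives

$$
\operatorname{Tr}\rho-R_n=\frac12\sum_{m,l}\frac{(\pi_m-\pi_l)^2}{\pi_m+\pi_l}|\xi_{ml}|^2\le\frac12\sum_{m,l}|\pi_m-\pi_l||\xi_{ml}|^2\le\sum_m|\pi_m-c|. \tag{5}
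$$

For the third state, $c=1/3$ gives the upper bound $1/3$.

For the fourth, $(|\kappa\rangle\langle\kappa|)^\Gamma$ has eigenvalues $\cos^2\theta$, $\sin^2\theta$ and $\pm\sin\theta\cos\theta$, with $0\le\theta\le\pi/4$. The choice $c=(1-\sin\theta\cos\theta)/3$ gives the upper bound $(\cos2\theta+\sin2\theta)/3\le\sqrt2/3<1/2$. ∎

**Lemma 3.** Let $\mathcal C$ be a circle of positive radius on the Bloch sphere of A, and let $K$ be an invertible $2\times2$ matrix. Let $\rho_{\mathcal C}$ be the average, with respect to arc length on $\mathcal C$, of the projectors onto $a\otimes Ka/\|Ka\|$. Then

$$
R_r(\rho_{\mathcal C})>\tfrac12\qquad\text{for every } r\in\mathcal C .
$$

*Proof.* We construct an explicit trial operator for Eq. (3).

*Coordinates.* Fix $r\in\mathcal C$. Choose an orthonormal basis $u_0,u_1$ of A in which the circle is

$$
a(z)=\alpha_0u_0+\alpha_1z\,u_1,\qquad z=e^{i\varphi},\qquad \alpha_0,\alpha_1>0,
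$$

and $r$ corresponds to $z=1$. Put $h=\alpha_0^2-\alpha_1^2$ and $s=2\alpha_0\alpha_1$, so that $h^2+s^2=1$. In terms of the Pauli matrices of this basis, $\sigma_r=h\sigma_3+s\sigma_1$.

The matrix $K$ acts on rays as a Möbius map, so it sends $\mathcal C$ to another circle. In an orthonormal basis $v_0,v_1$ along the axis of that circle, the ray of $Ka(z)$ is represented by the unit vector

$$
b(z)=\beta_0v_0+\beta_1w(z)v_1,\qquad\beta_0,\beta_1>0 .
$$

Here $w$ is a Möbius map preserving the unit circle. Exchanging $v_0$ and $v_1$ if necessary, and adjusting a phase, we may take

$$
w(z)=\frac{z+\zeta}{1+\bar\zeta z},\qquad|\zeta|<1 .
$$

Define

$$
\omega=1-|\zeta|^2\in(0,1],\qquad p=\alpha_0^2\beta_1^2+\alpha_1^2\beta_0^2\in(0,1).
$$

Then $w(0)=\zeta$ and $w'(0)=\omega$. Since $p$ lies between $\beta_0^2$ and $\beta_1^2=1-\beta_0^2$,

$$
\beta_0^2\beta_1^2\le p(1-p). \tag{6}
$$

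Take the purifying space to be $L^2(d\varphi/2\pi)$, with $\langle f,g\rangle=\int\bar fg\,d\varphi/2\pi$. Within this proof, write $|ij\rangle=u_i\otimes v_j$. The function

$$
\Psi=a(z)\otimes b(z)=\alpha_0\beta_0|00\rangle+\alpha_0\beta_1|01\rangle\,w+\alpha_1\beta_0|10\rangle\,z+\alpha_1\beta_1|11\rangle\,zw
$$

purifies $\rho_{\mathcal C}$. All scalar products below follow from $|w|=|z|=1$ and the mean value property of analytic functions.

*Trial operator for $\sigma_1$.* The functions $\bar z$ and $z^2w$ are orthonormal, and both are orthogonal to $1,w,z,zw$. Let $\mathcal P$ project onto their orthogonal complement, and set $Z=\mathcal P\cos\varphi\,\mathcal P$.

The operator $\mathcal P$ fixes $\Psi$ and $\sigma_1\Psi$. Hence

$$
\langle\sigma_1\Psi,Z\Psi\rangle=\int s\cos^2\varphi\,\frac{d\varphi}{2\pi}=\frac s2. \tag{7}
$$

The components of $\cos\varphi\,\Psi$ along $\bar z$ and $z^2w$ have squared norms

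$$
\tfrac14\alpha_0^2(\beta_0^2+\beta_1^2|\zeta|^2)\qquad\text{and}\qquad\tfrac14\alpha_1^2(\beta_0^2|\zeta|^2+\beta_1^2).
$$

Their sum is $(1-\omega p)/4$. Since $\|\cos\varphi\,\Psi\|^2=1/2$,

$$
\|Z\Psi\|^2=\frac{1+\omega p}{4}. \tag{8}
$$

*Trial operator for $\sigma_3$.* The functions $1$ and $zw$ are orthonormal. Let $Y$ have eigenvalue $+1$ on the function $1$, eigenvalue $-1$ on $zw$, and eigenvalue $y$ on their orthogonal complement. Choose $y$ by

$$
1-y=\frac{2\alpha_1^2\beta_0^2}{p},\qquad\text{equivalently}\qquad 1+y=\frac{2\alpha_0^2\beta_1^2}{p}.
$$

Using $\langle1,w\rangle=\zeta$, $\langle zw,z\rangle=\bar\zeta$ and $\langle1,z\rangle=\langle zw,w\rangle=0$, we find

$$
\Xi:=(\sigma_3-Y)\Psi=\frac{s\beta_0\beta_1}{p}\Big[\alpha_1\beta_0|01\rangle(w-\zeta)-\alpha_0\beta_1|10\rangle\,z(1-\bar\zeta w)\Big].
$$

Both functions in this expression have squared norm $\omega$. By (6),

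$$
\|\Xi\|^2=\frac{s^2\beta_0^2\beta_1^2\,\omega}{p}\le s^2(1-p). \tag{9}
$$

*Cross terms.* We have $\langle w-\zeta,zw\rangle=0$ and $\langle z(1-\bar\zeta w),1\rangle=0$. Therefore $\langle\Xi,\sigma_1\Psi\rangle=0$. Also,

$$
\langle w-\zeta,\,w\cos\varphi\rangle=-\frac{\bar\zeta\omega}{2},\qquad\langle z(1-\bar\zeta w),\,z\cos\varphi\rangle=-\frac{\zeta\omega}{2}.
$$

Since $\mathcal P\Xi=\Xi$, the product $\langle\Xi,Z\Psi\rangle$ is a real multiple of $\zeta-\bar\zeta$. Its real part vanishes.

*Conclusion.* In (3), take $X=hY+s\lambda Z$ with $\lambda=2s/(1+\omega p)$. Equations (7)–(9) give

$$
1-R_r\le h^2\|\Xi\|^2+s^2\|(\sigma_1-\lambda Z)\Psi\|^2\le h^2s^2(1-p)+s^2\Big(1-\frac{s^2}{1+p}\Big).
$$

Using $h^2+s^2=1$, this rearranges to

$$
R_r-\frac12\ \ge\ \frac12\big[h^2-(1-p)s^2\big]^2+\frac{s^4p^2(1-p)}{2(1+p)}\ >\ 0 .\qquad∎
$$

**Lemma 4.** Every separable two-qubit state can be written as

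$$
\rho=G+P,\qquad P=\sum_{j=1}^2|a_j\rangle\langle a_j|\otimes\tau_j,\qquad G,\tau_1,\tau_2\ge0,
$$

where either $G=0$, or $R_{r_j}(G)>\frac12\operatorname{Tr}G$ for $j=1,2$. Here $r_j$ is the Bloch vector of the unit vector $a_j$.

*Proof.* Start from $Q=\rho$, and consider the pair $(\operatorname{rank}Q,\operatorname{rank}Q^\Gamma)$. Choose a state $S$ as follows.

- For $(4,4)$, take $S=I/4$.
- For $(3,4)$, take $S=(I-|\kappa\rangle\langle\kappa|)/3$ with $\kappa\in\ker Q$.
- For $(4,3)$, take $S=(I-|\kappa\rangle\langle\kappa|)^\Gamma/3$ with $\kappa\in\ker Q^\Gamma$.

In each case, $S$ and $S^\Gamma$ are positive, with ranges inside those of $Q$ and $Q^\Gamma$ respectively. Subtract from $Q$ the largest multiple of $S$ that keeps both $Q$ and $Q^\Gamma$ positive, and put this multiple into $G$. Neither rank increases, and at least one decreases. The remainder is separable [13].

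After at most two subtractions, one of the following cases holds. In each, we use a decomposition of $Q$ into product projectors.

*(i) One of the ranks is at most two.* Suppose $\operatorname{rank}Q\le2$. Product vectors are the zeros of a quadratic form, the determinant of the coefficient matrix. Thus the range of $Q$ either contains at most two product rays or consists entirely of product vectors. In the first case the product decomposition has the form $P$. In the second, the spectral decomposition does. If instead $\operatorname{rank}Q^\Gamma\le2$, apply this argument to $Q^\Gamma$ and transpose back.

*(ii) The ranks are $(3,3)$, and $\ker Q$ is spanned by a product vector $a^\perp\otimes b^\perp$.* Every product vector in the range has first factor $a$ or second factor $b$. Hence

$$
Q=|a\rangle\langle a|\otimes\tau+\tau'\otimes|b\rangle\langle b|,\qquad\tau,\tau'\ge0 .
$$

Write $\tau'=cI+c'|a'\rangle\langle a'|$ with $c,c'\ge0$. Put $cI\otimes|b\rangle\langle b|$ into $G$. The rest has the form $P$.

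*(iii) The ranks are $(3,3)$, and $\ker Q$ is spanned by an entangled vector.* Orthogonality to that vector forces each product vector $a\otimes b$ in the decomposition to satisfy $b\propto Ka$, for a fixed invertible $K$.

Each $a\otimes\bar b$ is also orthogonal to a nonzero vector in $\ker Q^\Gamma$. This gives $\langle a|W|a\rangle=0$ for a fixed matrix $W\ne0$. The real or imaginary part of this equation is a nontrivial affine equation for the Bloch vector of $a$. All these Bloch vectors therefore lie on one circle $\mathcal C$. Its radius is positive because $Q$ has rank three.

Parametrize the circle by $a(z)$ as in Lemma 3. There is a linear map $L:\mathbb C^3\to\mathbb C^4$ with

$$
a(z)\otimes Ka(z)=L\nu(z),\qquad\nu(z)=(1,z,z^2)^T .
$$

It follows that $Q=LTL^\dagger$ and $\rho_{\mathcal C}=LT'L^\dagger$, with $3\times3$ Toeplitz matrices $T\ge0$ and $T'>0$.

Take the largest $c\ge0$ with $T-cT'\ge0$. The difference is a singular positive semidefinite Toeplitz matrix. By the Carathéodory–Fejér theorem [14], such a $3\times3$ matrix is a nonnegative combination of two matrices $\nu(z_j)\nu(z_j)^\dagger$ with $|z_j|=1$. Hence $Q=c\rho_{\mathcal C}+P$ with $r_1,r_2\in\mathcal C$. Put $c\rho_{\mathcal C}$ into $G$.

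In all three cases, Lemmas 2 and 3 give the strict inequality for every nonzero piece of $G$. Equation (4) gives it for their sum. ∎

**Proof of Theorem 1.** Use Lemma 4 and let $q=\operatorname{Tr}P$. If $q=0$, then $R_{r_1}(\rho)>1/2$, so $F<1/2$.

Otherwise put

$$
t_j=\frac{\operatorname{Tr}\tau_j}{q},\qquad\Sigma=t_1r_1r_1^T+t_2r_2r_2^T .
$$

The matrix $\Sigma$ is positive with trace one, and

$$
\operatorname{Tr}\Sigma^2=t_1^2+t_2^2+2t_1t_2(r_1\cdot r_2)^2\ge\tfrac12 .
$$

Equation (4) gives $R(\rho)\ge R(G)+q\Sigma$. Therefore

$$
1-F\ \ge\ \operatorname{Tr}[\Sigma R(\rho)]\ \ge\ \frac{1-q}{2}+q\operatorname{Tr}\Sigma^2\ \ge\ \frac12 .
$$

This proves the bound.

*Equality.* The middle inequality is strict unless $G=0$. So $F=1/2$ forces $G=0$, $t_1=t_2=1/2$ and $r_1\cdot r_2=0$.

Diagonalize each $\tau_j$ to write $\rho=\sum_kp_k|\psi_k\rangle\langle\psi_k|$, with $p_k>0$ and product vectors $\psi_k$. In (3), take

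$$
n=r_1,\qquad\Psi=\sum_k\sqrt{p_k}\,\psi_k\otimes|k\rangle,\qquad X=\sum_kx_k|k\rangle\langle k| ,
$$

where $x_k=1$ for terms from $\tau_1$ and $x_k=0$ for terms from $\tau_2$. This $X$ gives the value $1/2$, so it is a minimizer. Stationarity with respect to the off-diagonal entries of $X$ gives

$$
\langle\psi_k|(2\sigma_n-x_k-x_l)|\psi_l\rangle=0 .
$$

For $x_k=1$ and $x_l=0$, we have $\sigma_n\psi_k=\psi_k$, so this says $\langle\psi_k|\psi_l\rangle=0$. Since $|\langle a_1|a_2\rangle|^2=1/2$, the supports of $\tau_1$ and $\tau_2$ are orthogonal. Each therefore has rank one, and $\rho$ is locally equivalent to $\rho_*$.

Conversely, consider an equal mixture of $a_1\otimes b$ and $a_2\otimes b^\perp$. The operator $\sigma_n$ has no matrix element between these two eigenvectors, so

$$
F=U=1-\lambda_{\max}\Big(\frac{r_1r_1^T+r_2r_2^T}{2}\Big)=\frac{1-|r_1\cdot r_2|}{2}. \tag{10}
$$

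This equals $1/2$ for $\rho_*$. The statement for $U$ now follows from $U\le F$. ∎

### B. The optimal couplings

We now use the initial state of Ref. [1].

**Theorem 2.** Let $H$ be given by (1), and let $M(0)=|11\rangle\langle11|$. The stationary state has $N=0$ and $F=1/2$ if and only if

$$
D_x=D_y=J_x=J_z=0,\qquad b_m=-B_m,\qquad|J_y|=2|B_m|\ne0. \tag{11}
$$

The same holds with $U$ in place of $F$.

*Proof.* Put $\psi=|11\rangle$.

*Sufficiency.* For $H=J_y\sigma_A^y\sigma_B^y+2B_m\sigma_B^x\neq0$, the two terms anticommute. Thus $H^2=\Omega^2I$ with $\Omega^2=J_y^2+4B_m^2$. Moreover $H\psi=\Omega\chi$, where

$$
\chi=\frac{2B_m|1\rangle-J_y|0\rangle}{\Omega}\otimes|0\rangle .
$$

By (2), $M(t)$ converges at rate $2\gamma\Omega^2$ to the separable state $\frac12(|\psi\rangle\langle\psi|+|\chi\rangle\langle\chi|)$. Equation (10) gives

$$
F(\infty)=U(\infty)=\frac{\min(J_y^2,\,4B_m^2)}{J_y^2+4B_m^2}. \tag{12}
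$$

This equals $1/2$ under (11).

*Necessity.* By Theorem 1, $M(\infty)$ is locally equivalent to $\rho_*$. Its range is invariant under $H$, contains $\psi$, and has exactly two product rays. One is $\psi$, so the other is

$$
\chi=\frac{|10\rangle+e^{i\theta}|00\rangle}{\sqrt2}
$$

for some $\theta$. Two distinct energies are occupied, each with population $1/2$. Hence the restriction of $H$ to the basis $\psi,\chi$ has equal diagonal entries and a nonzero off-diagonal entry. Direct calculation gives

$$
H\psi=J_z\psi+(B_A-D_y+iD_x)|01\rangle+(B_B+D_y-iD_x)|10\rangle+(J_x-J_y)|00\rangle .
$$

The $|01\rangle$ coefficient must vanish, so $D_x=0$ and $B_A=D_y$. The last two coefficients are then real. Consequently $e^{i\theta}=\epsilon=\pm1$ and

$$
J_x-J_y=\epsilon(B_B+D_y)\ne0 .
$$

The coefficients of $|10\rangle$, $|00\rangle$ and $|01\rangle$ in $\sqrt2H\chi$ are

$$
-J_z+2\epsilon D_y,\qquad 2D_y+\epsilon J_z,\qquad J_x+J_y+\epsilon(B_B-D_y).
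$$

They must equal $J_z$, $\epsilon J_z$ and $0$, respectively. The first two conditions give $D_y=J_z=0$, and hence $B_A=0$. The remaining equations give $J_x=0$ and $J_y=-\epsilon B_B\ne0$. This is (11). ∎

Equation (12) takes every value in $[0,1/2]$. The model therefore realizes the whole range allowed by Theorem 1. For this initial state, any nonzero x or y DM coupling keeps a disentangled stationary state strictly below the optimum.

### C. Bounds while entanglement is present

**Theorem 3.** For every two-qubit Hamiltonian and initial state, and for $0\le t\le\infty$,

$$
U(t)\le F(t)\le\min\Big\{\tfrac12+3\big(2^{N(t)}-1\big),\ \ \pi_1(t)-\pi_4(t)\Big\}.
$$

The second bound is non-increasing in time.

*Proof.* The operator $\rho+\mu I$ is separable and has trace $1+4\mu$. By Theorem 1, some $n$ satisfies

$$
\operatorname{Tr}(\rho+\mu I)-R_n(\rho+\mu I)\le\frac{1+4\mu}{2}.
$$

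Adding $\mu I$ lowers each ratio $(\pi_m-\pi_l)^2/(\pi_m+\pi_l)$ by at most $2\mu$. Since $\sum_{m,l}|\xi_{ml}|^2=4$, the identity in (5) gives $F\le\frac12+2\mu+4\mu$. This is the first bound.

For the second, let $P_k$ project onto the first $k$ eigenvectors. Then

$$
\rho=(\pi_1-\pi_2)P_1+(\pi_2-\pi_3)P_2+(\pi_3-\pi_4)P_3+\pi_4I,\qquad R_n(P_k)=\operatorname{Tr}(P_k\sigma_nP_k\sigma_n).
$$

For every $n$,

$$
R_n(I)=4,\qquad R_n(P_3)=2+\xi_{44}^2\ge2. \tag{13}
$$

The two-dimensional range of $P_2$ contains a product vector $a\otimes b$. Choose $n$ to be the Bloch vector of $a$. Then $P_2\sigma_nP_2$ has eigenvalue one, so $R_n(P_2)\ge1$. By (4),

$$
R_n(\rho)\ge\pi_2+\pi_3+2\pi_4=1-\pi_1+\pi_4 .
$$

Finally, by (2), evolution over a time $\Delta$ averages the unitary conjugations generated by $e^{-iH\tau}$ over a Gaussian $\tau$ of mean $\Delta$ and variance $\gamma\Delta$. The function $\pi_1-\pi_4$ is convex and unitarily invariant, so it cannot increase. ∎

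For a pure initial state, $F(\infty)$ is thus at most the largest energy population. If no level holds more than half of the population, the ceiling $1/2$ applies even to entangled stationary states.

A sharp bound is available in terms of the concurrence $C$. We use two results of Wootters [15].

- One has $C=\max(0,s_1-s_2-s_3-s_4)$, where $s_1\ge\dots\ge s_4$ are the singular values of the symmetric matrix
$$
\Theta_{ml}=\sqrt{\pi_m\pi_l}\,\langle\Pi_m|\sigma^y\otimes\sigma^y|\Pi_l^*\rangle .
$$
- A rank-two state is a mixture of two pure states, each of concurrence $C$.

**Theorem 4.** The inequality

$$
U\le F\le\frac{1+C^2}{2} \tag{14}
$$

holds for every two-qubit state of rank at most two. There is a constant $C_0>0$ such that it also holds for every state with $C\le C_0$, whatever its rank.

The states of Ref. [9] attain $F=(1+C^2)/2$ for each $C$. The bound on $F$ is therefore exact in both regimes.

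*Proof.* In rank at most two, Wootters' decomposition and (4) give

$$
R\ge t_1r_1r_1^T+t_2r_2r_2^T,\qquad t_1+t_2=1,\qquad|r_j|^2=1-C^2 .
$$

The right side has rank at most two and trace $1-C^2$. Its largest eigenvalue is at least $(1-C^2)/2$, which proves (14).

For the second claim, suppose that a sequence of states violates (14) and has $C\to0$. A subsequence converges to a separable state with $F\ge1/2$. By Theorem 1, this limit is locally equivalent to $\rho_*$. Hence $\varepsilon:=\pi_3\to0$ along the subsequence. Write

$$
\rho=\rho_2+(\pi_3-\pi_4)P_3+\pi_4I,\qquad q=\operatorname{Tr}\rho_2=1-3\pi_3-\pi_4,\qquad c=q\,C(\rho_2/q).
$$

The operator $\rho_2$ has rank two. The first part of the theorem, together with (4) and (13), gives

$$
F\le1-\frac{q-c^2/q}{2}-2\pi_3-2\pi_4\le\frac12-\frac\varepsilon2+\frac{c^2}{2q}. \tag{15}
$$

It remains to compare $c$ with $C$. In $2\times2$ blocks,

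$$
\Theta=\begin{pmatrix}\Theta_1&\Theta_2\\ \Theta_2^T&\Theta_3\end{pmatrix},\qquad\Theta_2=O(\sqrt\varepsilon),\qquad\Theta_3=O(\varepsilon).
$$

Both singular values of $\Theta_1$ tend to $1/\sqrt8$, their value for $\rho_*$. Thus $\Theta_1^{-1}$ stays bounded. Setting

$$
\mathcal V=\begin{pmatrix}I\\ \Theta_2^T\Theta_1^{-1}\end{pmatrix}
$$

gives $\Theta=\mathcal V\Theta_1\mathcal V^T+O(\varepsilon)$ and $\mathcal V^\dagger\mathcal V=I+O(\varepsilon)$. Up to $O(\varepsilon)$, the singular values of $\Theta$ are therefore those of $\Theta_1$ and two zeros.

The Wootters matrix of $\rho_2$ has the single nonzero block $\Theta_1+O(\varepsilon)$. It follows that $c\le C+O(\varepsilon)$. Substituting in (15),

$$
F\le\frac{1+C^2}{2}-\frac\varepsilon2+O(C\varepsilon+\varepsilon^2).
$$

Far enough along the subsequence, this implies (14), a contradiction. ∎

Some restriction on rank or concurrence is necessary. Take

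$$
\rho=0.9\,|\chi\rangle\langle\chi|+0.05\,\big(|00\rangle\langle00|+|11\rangle\langle11|\big),\qquad\chi=\cos\theta\,|01\rangle+\sin\theta\,|10\rangle,\qquad\sin^22\theta=0.9 .
$$

Then $R=\operatorname{diag}(18/95,\,18/95,\,19/100)$, so $F=0.81$. However, $C=0.9^{3/2}-0.1$ gives $(1+C^2)/2<0.79$.

## V. Conclusion

The LQFI and LQU that survive entanglement sudden death in two spins have the exact maximum $1/2$. The bound holds for all couplings, fields, decoherence rates and initial states, and a larger value of either measure certifies entanglement. In the Heisenberg XYZ model started from $|11\rangle$, the stationary state reaches this optimum exactly for an Ising coupling along y balanced by an x-field on one spin, with no spin-orbit term.

For entangled states we obtained upper bounds valid at all times. We also obtained the exact largest LQFI at fixed concurrence, both for rank two and for weak entanglement of any rank.

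The constant $C_0$ is not explicit, and we do not claim that the coefficient 3 in Theorem 3 is optimal. The exact maximum of LQFI over entangled stationary states generated from a product state remains open.
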